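\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\TV}{{\bf TV}}
\newcommand{\1}{{\bf 1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Optimal and dimension-free entropic fourth moment bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a random vector with identity covariance whose components belong to
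Wiener chaoses of orders at most $q$. Let $Z$ be standard Gaussian and set
$\Delta=E\|F\|^4-E\|Z\|^4$. We prove that, in every dimension, the relative
entropy of $F$ is at most $600\,q\,\Delta/(1-\Delta)^2$ as soon as $\Delta<1$,
and that the total variation distance between $F$ and $Z$ never exceeds
$16\sqrt\Delta$. We then find the exact asymptotics of the relative entropy,
with a dimension-free remainder. When all the orders are equal, the leading term
is $\|\kappa_3\|^2/12+\|\kappa_4\|^2/48$, where $\kappa_k$ is the $k$th cumulant
tensor. When they differ, higher cumulants are needed, and those of order at most
$4q$ suffice. The main tools are a transport inequality for positive Stein
matrices and a subharmonicity estimate for the Malliavin matrix under complex
rotations of the underlying field.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and motivation}

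This paper determines the rate of convergence in the entropic fourth moment
theorem, and removes the dimension from the associated bounds.

Let ${\bf G}=\{G_i:i\ge1\}$ be independent standard Gaussian random variables.
We call $F=(F_1,\dots,F_d)$ a \emph{chaotic vector of order at most $q$} if its
covariance matrix is $I_d$ and each $F_i$ belongs to the $q_i$th Wiener chaos of
${\bf G}$, with $1\le q_i\le q$. Let $Z$ be a standard Gaussian vector in $\R^d$,
with law $\gamma$ and density $\phi_d$. We write
\[
\Delta=\Delta(F)=E\|F\|^4-E\|Z\|^4,\qquad
D(F\|Z)=\int_{\R^d} f\log\frac f{\phi_d}\,dx ,
\]
where $f$ is the density of $F$, and $D(F\|Z)=\infty$ if there is none.

The fourth moment theorem of Nualart and Peccati \cite{NuPe}, in its
multidimensional form \cite{PT,NR}, says that a sequence $F_n$ of such vectors,
with $d$ and $q$ fixed, converges in law to $Z$ if and only if
$\Delta_n=\Delta(F_n)\to0$. Nourdin, Peccati and Swan
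\cite[Theorems 1.1 and 4.1]{NPS} strengthened this to
\begin{equation}\label{e:nps}
D(F_n\|Z)=O(1)\,\Delta_n|\log\Delta_n|,
\end{equation}
where $O(1)$ depends on $d$, on the orders and on the sequence.

\medskip

The main later advance is the superconvergence theorem of Herry, Malicet and Poly
\cite{HMP}: along such a sequence, the Malliavin determinant eventually has
bounded negative moments of any given order. This makes Fisher information
estimates of the type found in \cite{LNP,NN} applicable, and gives
$D(F_n\|Z)=O(\Delta_n)$. The dimension and the orders are fixed in \cite{HMP},
and the constants are not explicit.

Optimal rates are known for other distances. In dimension one the rate is the
larger of $|\kappa_3|$ and $\kappa_4$, for smooth distances \cite{BBNP}, for total
variation \cite{NPopt} and for Sobolev norms of the density \cite{ENP}. Edgeworth
expansions are obtained in \cite{MPS}. Chen, Chen and Liu \cite{CCL} have recently
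extended the optimal Sobolev and total variation rates to vectors of fixed
dimension with components in one and the same chaos. They leave open the case of
different orders, for which they suggest that higher cumulants may be needed.

\medskip

Our first result replaces \eqref{e:nps} by an inequality with numerical constants.

\begin{thm}[Dimension-free fourth moment bounds]\label{t:A}
Let $d\ge1$, and let $F$ be a chaotic vector in $\R^d$ of order at most $q$. If
$\Delta<1$, then $F$ has a density and
\begin{equation}\label{e:A}
D(F\|Z)\le \frac{600\,q\,\Delta}{(1-\Delta)^2}.
\end{equation}
Moreover, for all values of $\Delta$, $d$ and $q$,
\begin{equation}\label{e:ATV}
\TV(F,Z)\le16\sqrt\Delta .
\end{equation}
\end{thm}

Thus $q_n\Delta_n\to0$ implies entropic convergence, and $\Delta_n\to0$ implies
convergence in total variation, however fast the dimension grows. The power of
$\Delta$ in \eqref{e:A} is optimal (Example \ref{ex:mixed}), and some restriction
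on $\Delta$ is necessary (Remark \ref{r:limits}). Inequality \eqref{e:ATV} extends
to all dimensions the one-dimensional bound of Nourdin and Peccati
\cite[Theorem 5.2.6]{NPbook}. The lack of a multidimensional Stein bound in total
variation was one of the motivations of \cite{NPS}; we prove such a bound in
Theorem \ref{t:TV}.

\medskip

The entropy can be much smaller than $\Delta$, and our second result gives its
exact size. Let $\kappa_k(F)\in(\R^d)^{\otimes k}$ be the tensor of joint cumulants
of order $k$, and set
\[
\cE_K(F)=\sum_{k=3}^K\frac{\|\kappa_k(F)\|^2}{2\,k!}.
\]

\begin{thm}[Exact entropic rate]\label{t:B}
Fix $d$ and $q$, and let $F_n$ be chaotic vectors in $\R^d$ of order at most $q$
with $\Delta_n\to0$. Then
\[
D(F_n\|Z)=\big(1+O(\Delta_n^{1/4})\big)\,\cE_{4q}(F_n).
\]
If all the components of $F_n$ have the same order, then
\begin{equation}\label{e:B}
D(F_n\|Z)=\big(1+O(\Delta_n^{1/4})\big)
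\left(\frac{\|\kappa_3(F_n)\|^2}{12}+\frac{\|\kappa_4(F_n)\|^2}{48}\right).
\end{equation}
In both cases $2\TV(F_n,Z)^2\le D(F_n\|Z)\le O(1)\,\TV(F_n,Z)^2$ for large $n$.
The implied constants depend only on $d$ and $q$.
\end{thm}

For example, in a chaos of odd order one has $\kappa_3=0$, and the entropy is
exactly of order $\Delta_n^2$. The coefficients in \eqref{e:B} are those found by
Bobkov, Chistyakov and G\"otze \cite{BCG} for sums of independent random variables.
Theorem \ref{t:B} follows from a dimension-free expansion, stated in Section
\ref{ss:main}, where we also treat general covariance matrices.

\medskip

\noindent{\bf Remark on notation.} The symbol $\|\cdot\|$ denotes the Hilbert norm
of a vector or tensor, and in particular the Hilbert--Schmidt norm of a matrix.
Operator norms are written $\|\cdot\|_{op}$, and $L^p$ norms $\|\cdot\|_p$. We set
$\TV(F,Z)=\sup_A|P(F\in A)-P(Z\in A)|$, and we write $D(\mu)$ for the relative
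entropy of a law $\mu$ with respect to $\gamma$. Both $D$ and $\TV$ are lower
semicontinuous under convergence in law.

\subsection{Illustration of the method in dimension one}

This subsection is informal. Let $F$ be a unit-variance element of the $q$th chaos
and let $M=\|DF\|^2/q$, where $DF$ is the Malliavin derivative. Then
$E[Fg(F)]=E[Mg'(F)]$ for smooth $g$. If $T$ is the increasing map for which $T(F)$
is standard Gaussian, a change of variables and $\log x\le x-1$ give
\[
D(F\|Z)=E\log T'(F)\le E[MT'(F)]-1-E\log M=E[FT(F)]-1-E\log M.
\]
Since $E[FT(F)]\le1=EM$, we obtain
\[
D(F\|Z)\le E[M-1-\log M].
\]
There is no integration along a semigroup, which is where the logarithm in
\eqref{e:nps} comes from.

Since $E(M-1)^2\le\Delta$, it remains to control $-\log M$ where $M$ is very
small. We replace ${\bf G}$ by $c_1{\bf G}+c_2{\bf G}'$, where ${\bf G}'$ is an
independent copy, and allow the unit vector $(c_1,c_2)$ to be complex. Then $M$
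becomes a random function on the Riemann sphere. It satisfies
$E(M-1)^2\le\Delta$ at every point, and the Laplacian of $-\log M$ is at most $q$.
After truncating the logarithm, Green's formula bounds the contribution of the
small values of $M$ by a multiple of $q\Delta$.

For fixed $q$ this contribution is smaller than any power of $\Delta$. To prove
Theorem \ref{t:B} we can therefore work on the event where $M$ is close to $1$,
and integrate by parts there. Negative moments of $M$ are never needed.

\subsection{Plan}

Section \ref{s:general} contains three estimates for general random vectors.
Section \ref{s:gauss} gathers what we need about Wiener chaos. In Section
\ref{s:main} we state the general expansion and prove the main results.

\section{Entropy bounds via optimal transport and Stein matrices}\label{s:general}

Let $N=x\cdot\nabla-\sum_i\partial_i^2$ be the number operator on $L^2(\gamma)$,
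let $P_s=e^{-sN}$, and let $N^{-1}$ be the pseudo-inverse of $N$, which vanishes on
constants. For $v=(v_1,\dots,v_d)$ we set $\delta_\gamma v=\sum_i(x_i-\partial_i)v_i$,
so that $N=\delta_\gamma\nabla$. We shall use the Gaussian Poincar\'e and
logarithmic Sobolev inequalities: for $g\in W^{1,2}(\gamma)$,
\[
{\rm Var}_\gamma(g)\le\|\nabla g\|_2^2,\qquad
\int g^2\log\big(g^2/\|g\|_2^2\big)\,d\gamma\le2\|\nabla g\|_2^2 .
\]

\subsection{Stein matrices and a transport inequality}

For a positive semidefinite $d\times d$ matrix $M$, set
\[
\Lambda(M)=\tr M-d-\log\det M\in[0,\infty].
\]

\begin{prop}\label{p:transport}
Let $F,\xi$ be random vectors in $\R^d$ and let $M$ be a random symmetric positive
semidefinite matrix, all square-integrable. Let $Q$ be a deterministic positive
diagonal matrix and set $\tau=Q^{-1/2}MQ^{1/2}$. Assume that
\begin{equation}\label{e:stein}
E[(F+\xi)g(F)]=E[\tau\nabla g(F)],\qquad g\in C^1_c(\R^d).
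\end{equation}
Then $D(F\|Z)\le\frac12E\|\xi\|^2+E\Lambda(M)$.
\end{prop}

For $M=I_d$ this is the logarithmic Sobolev inequality, and our argument extends
its proof by Cordero-Erausquin \cite{CE}. The pairing of a positive matrix field
with the Jacobian of a Brenier map is also the basis of Serre's compensated
integrability \cite{Serre}.

\begin{proof}
We may assume that $E\Lambda(M)<\infty$. Take $Z$ independent of $(F,\xi,M)$. For
$0<t<1$, the triple $(\sqrt tF+\sqrt{1-t}Z,\ \sqrt t\,\xi,\ tM+(1-t)I_d)$ satisfies
\eqref{e:stein}, and $\Lambda(tM+(1-t)I_d)\le\Lambda(M)$ by convexity. By lower
semicontinuity, we may therefore assume that $F$ has a positive density $f$.

By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Villani}, there
is a convex function $\varphi$ on $\R^d$ such that $Y=Q\nabla\varphi(F)$ is
standard Gaussian and
\[
f=\phi_d(Q\nabla\varphi)\,\det Q\,\det H\quad\text{a.e.}
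\]
Here $H\ge0$ is the density of the absolutely continuous part of the
distributional Hessian of $\varphi$. Set $\Gamma=Q\tau=Q^{1/2}MQ^{1/2}$. The
eigenvalues of $\Gamma H(F)$ are nonnegative, so
$\log\det(\Gamma H(F))\le\tr(\Gamma H(F))-d$. Since $\det\Gamma=\det Q\det M$, we get
\begin{equation}\label{e:MA}
\log\frac f{\phi_d}(F)\le\frac{\|F\|^2-\|Y\|^2}2+\tr(\Gamma H(F))-\tr M+\Lambda(M).
\end{equation}

Let $\varphi_\e$ be a mollification of $\varphi$. Let $\zeta_R=\zeta(\cdot/R)$, where
$\zeta\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ near $0$. Apply the
$i$th coordinate of \eqref{e:stein} to $g=Q_{ii}\zeta_R\partial_i\varphi_\e$ and sum
over $i$. With all functions evaluated at $F$, this gives
\[
E[\zeta_R\tr(\Gamma\nabla^2\varphi_\e)]
=E[\zeta_R\langle F+\xi,Q\nabla\varphi_\e\rangle]
-E\langle\nabla\varphi_\e,\Gamma\nabla\zeta_R\rangle .
\]
As $\e\to0$, we have $0\le\nabla^2\varphi_\e\to H$ a.e., and
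$\nabla\varphi_\e\to\nabla\varphi$ a.e.\ and locally boundedly. Let $\e\to0$ and then
$R\to\infty$, using Fatou's lemma on the left. We obtain
$E\tr(\Gamma H(F))\le E\langle F+\xi,Y\rangle$. Similarly, $g=\zeta_Rx_i$ gives
$E\tr M=E\langle F+\xi,F\rangle$. Taking expectations in \eqref{e:MA},
\[
D(F\|Z)\le-\tfrac12E\|Y-F\|^2+E\langle\xi,Y-F\rangle+E\Lambda(M)
\le\tfrac12E\|\xi\|^2+E\Lambda(M).\qedhere
\]
\end{proof}

\subsection{Entropy and approximate scores}

The next lemma computes the entropy from an approximation of the score.

\begin{lemma}\label{l:score}
Let $\mu=h\gamma$ be a probability measure with $\sqrt h\in W^{1,2}(\gamma)$, and
let $p$ be a polynomial with $\int p\,d\gamma=0$. Assume that, for some $a,r\in[0,1]$,
\[
\|p\|_{L^4(\gamma)},\ \|\nabla p\|_{L^4(\gamma)},\ \|\nabla p\|_{L^4(\mu)}\le a,
\qquad\|2\nabla\sqrt h-\sqrt h\,\nabla p\|_{L^2(\gamma)}\le r .
\]
Then, for an absolute constant $C$,
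\[
\Big|\sqrt{D(\mu)}-\tfrac1{\sqrt2}\|p\|_{L^2(\gamma)}\Big|+\|h-1-p\|_{L^1(\gamma)}
\le C(r+a^{3/2}).
\]
\end{lemma}

\begin{proof}
All norms are taken with respect to $\gamma$. Set $v=\sqrt h-1$, $y=v-p/2$,
$\varrho=r+a^{3/2}$ and $s=\int\sqrt h\,d\gamma\in[0,1]$. By the Poincar\'e inequality,
\[
\|v\|_2^2=2(1-s)\le2(1-s^2)\le2\|\nabla v\|_2^2\le(a+r)^2 .
\]
Since $v^2\le1+h$, the Cauchy--Schwarz inequality gives
$\|v\nabla p\|_2^2\le\sqrt2\,(a+r)a^2$. Now
\[
2\nabla y=(2\nabla\sqrt h-\sqrt h\,\nabla p)+v\nabla p,\qquad
\int y\,d\gamma=-\tfrac12\|v\|_2^2 .
\]
Hence $\|y\|_2+\|\nabla y\|_2\le C\varrho$, by the Poincar\'e inequality again. The
$L^1$ estimate follows, because $h-1-p=2y+v^2$.

For $t\ge-1$, set
\[
\Psi(t)={\rm sign}(t)\big[(1+t)^2\log\big((1+t)^2\big)-(1+t)^2+1\big]^{1/2},\qquad
\omega(t)=t^2\log(1+t^2),
\]
and define $\omega$ on all of $\R$ by the same formula. Then
$D(\mu)=\|\Psi(v)\|_2^2$. Comparing the two sides at $0$ and at infinity shows that
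$|\Psi(t)-\sqrt2\,t|^2\le C\omega(t)$. Moreover $\omega(t)\le t^4$ and
$\omega(t+t')\le16(\omega(t)+\omega(t'))$. Therefore
\[
\|\Psi(v)-\sqrt2\,v\|_2^2\le Ca^4+C\int\omega(y)\,d\gamma .
\]
If $y\ne0$, then $\log(1+y^2)\le\log(1+\|y\|_2^2)+\log_+(y^2/\|y\|_2^2)$. Since
$x\log x\ge-1$ and $\|y\|_2\le C$, the logarithmic Sobolev inequality gives
$\int\omega(y)\,d\gamma\le C\|y\|_2^2+2\|\nabla y\|_2^2\le C\varrho^2$. Thus
$\|\Psi(v)-p/\sqrt2\|_2\le C\varrho$, which concludes the proof.
\end{proof}

\subsection{A general bound in total variation}

\begin{thm}\label{t:TV}
Let $F$ be a random vector in $\R^d$ and $\tau$ a random matrix, both
square-integrable, such that $E[Fg(F)]=E[\tau\nabla g(F)]$ for $g\in C^1_c(\R^d)$. Then
\[
\TV(F,Z)\le16\,\big(E\|\tau-I_d\|^2\big)^{1/2}.
\]
\end{thm}

Let $\cR:L^2(\gamma;\R^{d\times d})\to L^2(\gamma)$ be the adjoint of
$\nabla^2N^{-1}$. It is a contraction, because
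$\|\nabla^2g\|_2^2=\langle g,N(N-1)g\rangle$, and its range consists of centered
functions. From $\nabla^2N=(N+2)\nabla^2$ we get $P_s\cR=e^{-2s}\cR P_s$ and
\begin{equation}\label{e:local}
\cR(N+2)U=\sum_{i,j}(x_i-\partial_i)(x_j-\partial_j)U_{ij},\qquad
U\in W^{2,2}(\gamma;\R^{d\times d}).
\end{equation}

The following lemma is an instance of the obstacle method of Ouyang, Spector and
Stockdale \cite{OSS}; see \cite{GM,CCLZ,BS} for related Gaussian and second-order
estimates. We claim no novelty for it, and include a proof for completeness. The
idea of combining a weak type bound with positivity to control a total variation
norm appears in De Philippis and Rindler \cite{DPR}.

\begin{lemma}\label{l:weak}
For $A\in L^2(\gamma;\R^{d\times d})$ and $\lambda>0$, one has
$\gamma(|\cR A|>\lambda)\le2\|A\|_1/\lambda$.
\end{lemma}

\begin{proof}
Let $U$ minimise the coercive convex functional
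\[
\int\Big(\tfrac12\|\nabla U\|^2+\|U\|^2+\lambda\|U\|-\langle A,U\rangle\Big)d\gamma
\]
on $W^{1,2}(\gamma;\R^{d\times d})$, and let $O=\{U\ne0\}$. The optimality condition
is $(N+2)U=A-B$, where $\|B\|\le\lambda$ a.e.\ and $B=\lambda U/\|U\|$ on $O$. In
particular $U\in{\rm Dom}\,N=W^{2,2}(\gamma)$.

Test this equation against $V=U/\sqrt{\|U\|^2+\e}$. Both $\langle U,V\rangle$ and
$\langle\nabla U,\nabla V\rangle$ are nonnegative, so letting $\e\to0$ gives
$\lambda\gamma(O)\le\int_O\|A\|\,d\gamma$. The first and second derivatives of $U$
vanish a.e.\ on $O^c$. Hence, a.e.\ on $O^c$, we have $B=A$ and, by
\eqref{e:local}, $\cR A=\cR B$. It follows that $\|B\|_1\le\|A\|_1$ and
\[
\gamma(|\cR A|>\lambda)\le\gamma(O)+\lambda^{-2}\|B\|_2^2\le2\|A\|_1/\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:TV}]
As in the proof of Proposition \ref{p:transport}, we may assume that the law of $F$
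has a density $h$ with respect to $\gamma$. Set $S^2=E\|\tau-I_d\|^2$,
$A(x)=h(x)E[\tau-I_d\,|\,F=x]$ and
\[
v=\TV(F,Z)=\int(h-1)_+d\gamma=\int(1-h)_+d\gamma .
\]
Let $A_0=A\1_{\{h\le2\}}$ and $A_m=A\1_{\{h>2,\,\|A\|\le m\}}$ for $m\ge1$. Since
$P(h(F)>2)\le2v$, we have
\[
\|A_0\|_2\le\sqrt2\,S,\qquad\|A_m\|_1\le S\sqrt{2v}.
\]

Fix $s>0$. For bounded $f$, the first and second derivatives of $g=N^{-1}P_sf$ are
bounded by $C_{s,d}\|f\|_\infty$. By truncation, the hypothesis applies to each
$\partial_ig$, and gives
\[
\int f\,(P_sh-1)\,d\gamma=E[Ng(F)]=\int\langle\nabla^2g,A\rangle\,d\gamma .
\]
Since $A_0+A_m\to A$ in $L^1(\gamma)$, it follows that
$P_s\cR A_0+P_s\cR A_m\to P_sh-1$ in $L^1(\gamma)$. The function $P_s\cR A_0$ is
centered, so its negative part has integral at most $S/\sqrt2$. By Lemma
\ref{l:weak}, applied to $e^{-2s}P_sA_m$,
\[
\int\min(1,|P_s\cR A_m|)\,d\gamma
\le\int_0^1\Big(\frac{2S\sqrt{2v}}\lambda\Big)^{2/3}d\lambda=6S^{2/3}v^{1/3}.
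\]
As $(1-P_sh)_+\le1$, we conclude that
$\int(1-P_sh)_+d\gamma\le S/\sqrt2+6S^{2/3}v^{1/3}$. Letting $s\to0$ gives
$v\le S/\sqrt2+6S^{2/3}v^{1/3}$. This forces $v\le16S$, because
$2^{-1/2}+6\cdot16^{1/3}<16$.
\end{proof}

\section{Gaussian spaces and complex rotations}\label{s:gauss}

\subsection{Wiener chaos and Malliavin operators}\label{ss:mall}

We refer to \cite{NPbook,Nualart} for the facts in this subsection. We regard
${\bf G}$ as an isonormal process over $\HH=\ell^2$. We write $I_p$ for the multiple
integral of order $p$, $J_p$ for the projection on the $p$th chaos, and $D,\delta,L$
for the derivative, the divergence and the Ornstein--Uhlenbeck generator. For
$X=I_p(f)$ and $Y=I_{p'}(g)$ with symmetric kernels,
\begin{align}
XY&=\sum_{r=0}^{p\wedge p'}r!\binom pr\binom{p'}rI_{p+p'-2r}(f\widetilde\otimes_rg),
\label{e:prod}\\
\langle DX,DY\rangle&=\sum_{r=1}^{p\wedge p'}r\,J_{p+p'-2r}(X\bar Y),\label{e:carre}\\
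E|J_{p+p'}(X\bar Y)|^2&=p!\,p'!\sum_{r=0}^{p\wedge p'}\binom pr\binom{p'}r
\|f\otimes_rg\|^2 .\label{e:top}
\end{align}
These formulae also hold for complex kernels, with $I_p$ and the contractions
$\otimes_r$ extended (bi)linearly and with the Hermitian scalar product. Indeed,
\eqref{e:carre} is the identity $2\langle DX,DY\rangle=(L+p+p')(X\bar Y)$, and
\eqref{e:top} follows by expanding the symmetrisation of $f\otimes\bar g$. For real
$X,W\in\mathbb D^{1,2}$,
\begin{equation}\label{e:cov}
E[XW]=E[X]E[W]+E\langle-DL^{-1}X,DW\rangle .
\end{equation}

Let $\|\cdot\|_{k,p}$, $k\ge0$, $1<p<\infty$, be the Malliavin--Sobolev norms of
functionals with values in a separable Hilbert space $\cK$. We use two estimates,
whose constants do not depend on $\cK$.
\begin{itemize}
\item \emph{Hypercontractivity}: on the sum of the chaoses of order at most $\ell$,
the $L^1$ norm and all the norms $\|\cdot\|_{k,p}$ are equivalent, with constants
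depending only on $k,p,\ell$.
\item \emph{Meyer's inequality} \cite[Proposition 1.5.7]{Nualart}:
$\|\delta V\|_{k,p}\le C_{k,p}\|V\|_{k+1,p}$.
\end{itemize}

From now on, $F$ is a chaotic vector of order at most $q$, with $F_i=I_{q_i}(f_i)$.
We set $Q={\rm diag}(q_1,\dots,q_d)$ and
\[
u_i=\frac{DF_i}{q_i},\qquad\tau_{ij}=\langle u_i,DF_j\rangle,\qquad
M_{ij}=\frac{\langle DF_i,DF_j\rangle}{\sqrt{q_iq_j}} .
\]
Then $\delta u_i=F_i$ and $\tau=Q^{-1/2}MQ^{1/2}$, and \eqref{e:stein} holds with
$\xi=0$. We also write
\[
\Delta_{ij}=\kappa_4(F)_{iijj}=E[F_i^2F_j^2]-1-2\cdot\1_{i=j},\qquad
\text{so that}\quad\Delta=\sum_{i,j}\Delta_{ij}.
\]

\subsection{The Malliavin matrix under complex rotations}

Let ${\bf G}'$ be an independent copy of ${\bf G}$. The pair $({\bf G},{\bf G}')$ is
an isonormal process over $\HH\otimes\R^2$. For $c\in\CC^2$ and $X=I_p(f)$, let
\[
X^c=I_p(f\otimes c^{\otimes p})
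\]
be the multiple integral with respect to this pair. It is a homogeneous polynomial
of degree $p$ in $c$, with random coefficients. For $\|c\|=1$, the map
$X\mapsto X^c$ is an isometry in $L^2$. The same definition applies to
$\HH$-valued integrals, and $D(X^c)=(DX)^c\otimes c$.

Set $a_i(c)=q_i^{-1/2}(DF_i)^c$, which is homogeneous of degree $q_i-1$. For
$\|c\|=1$, consider the Hermitian Gram matrix
\[
M(c)_{ij}=\langle a_i(c),a_j(c)\rangle=(q_iq_j)^{-1/2}\langle DF_i^c,DF_j^c\rangle .
\]
The matrices $M(1,0)$ and $M(0,1)$ are independent copies of $M$. The law of the
process $c\mapsto M(c)$ is invariant under real rotations of $c$, since the law of
$({\bf G},{\bf G}')$ is. For real $c$, the next lemma is essentially contained in
the proof of \cite[Theorem 4.3]{NR}.

\begin{lemma}\label{l:fourth}
One has $\Delta_{ij}\ge0$, $E\|\tau-I_d\|^2\le\Delta$, and
\begin{equation}\label{e:Mc}
E\|M(c)-I_d\|^2\le\Delta\qquad\text{for every unit vector }c\in\CC^2 .
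\end{equation}
Moreover, for $1\le r\le q_i\wedge q_j$,
\begin{equation}\label{e:contr}
\|f_i\otimes_rf_j\|^2\le\Delta_{ij}\qquad\text{unless }r=q_i=q_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $X=F_i^c$, $Y=F_j^c$, $s=q_i+q_j$ and $w=c_1^2+c_2^2$, so that $|w|\le1$. By
\eqref{e:prod},
\[
XY=\sum_rw^r\big(J_{s-2r}(F_iF_j)\big)^c .
\]
Hence the variance of $XY$ is at most that of $F_iF_j$, and
\[
E|X\bar Y|^2=E|XY|^2\le\Delta_{ij}+1+\1_{i=j}+|E[XY]|^2 .
\]
Decompose $X\bar Y$ into chaoses. Its constant term is $\1_{i=j}$. In \eqref{e:top},
the term $r=0$ equals $1$. If $q_i=q_j$, the term $r=q_i$ equals $|E[XY]|^2$;
otherwise $E[XY]=0$. Subtracting these terms, we find
\[
\sum_{0<k<s}E|J_k(X\bar Y)|^2+{\sum_r}'|w|^{2r}\|f_i\otimes_rf_j\|^2\le\Delta_{ij},
\]
where $\sum'$ runs over the values of $r$ allowed in \eqref{e:contr}. This shows
that $\Delta_{ij}\ge0$, and the choice $c=(1,0)$ gives \eqref{e:contr}. By
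\eqref{e:carre},
\[
E\big|\langle DX,DY\rangle-q_i\1_{i=j}\big|^2\le(q_i\wedge q_j)^2\Delta_{ij}.
\]
Dividing by $q_iq_j$, or by $q_i^2$ when $c=(1,0)$, and summing over $i,j$ gives the
remaining claims.
\end{proof}

\subsection{Cumulants and diagrams}

Following \cite{NPcum,NoNo}, define random tensors $T_k\in(\R^d)^{\otimes k}$ by
\[
T_1=F,\qquad T_{k+1}^{i_1\dots i_kj}=\langle-DL^{-1}T_k^{i_1\dots i_k},DF_j\rangle .
\]
In particular $T_2=\tau$. Write $T_k^{i\cdot}$ for $T_k$ with its first index set
equal to $i$. Iterating \eqref{e:cov}, we get, for smooth $g$ with bounded derivatives,
\[
E[F_ig(F)]=\sum_{k=2}^K\big\langle ET_k^{i\cdot},E\nabla^{k-1}g(F)\big\rangle
+E\big\langle T_{K+1}^{i\cdot},\nabla^Kg(F)\big\rangle .
\]
Take $g(x)=e^{{\rm i}\langle t,x\rangle}$, divide by $Eg(F)$ and compare Taylor
coefficients at $t=0$. This shows that
\begin{equation}\label{e:cum}
\text{the symmetrisation of }ET_k^{i\cdot}\text{ equals }\kappa_k^{i\cdot}/(k-1)! .
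\end{equation}
In particular $\|\kappa_k\|\le(k-1)!\,\|T_k\|_2$.

In dimension one, part (iii) of the next lemma goes back to \cite{BBNP}, and
matchings were used to bound cumulants by Schulte and Th\"ale \cite{ST}. Here the
constants must not depend on $d$.

\begin{lemma}\label{l:diagram}
Let $\Delta\le1$ and $k\ge3$. There is a constant $C$, depending only on $q$ and
$k$, such that:
\begin{itemize}
\item[\rm(i)] $\|T_k\|_2\le C\Delta^{1/2}$;
\item[\rm(ii)] $\|T_k\|_2\le C\Delta^{(m+1)/2}$ if $m$ is an integer and $k>2qm$;
\item[\rm(iii)] $\|T_k\|_2\le C\Delta^{k/4}$ if $k\in\{4,5\}$ and all the $q_i$ are equal.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\eta=\Delta^{1/4}$ and
$f^{(p)}=\sum_{i:q_i=p}e_i\otimes f_i\in\R^d\otimes\HH^{\otimes p}$, where $(e_i)$ is
the canonical basis. A \emph{diagram} $\cG$ is a connected loopless multigraph on
$\{1,\dots,k\}$ in which each vertex $v$ has a label $p_v\le q$ and degree at most
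$p_v$. Let $f_\cG$ be the tensor obtained by placing $f^{(p_v)}$ at each vertex $v$
and contracting one pair of $\HH$-variables along each edge. The $\R^d$-variables
are never contracted.

By \eqref{e:prod} and induction, $T_k$ is a linear combination of multiple
integrals of the tensors $f_\cG$, symmetrised in their free $\HH$-variables. The
number of terms and the coefficients are bounded in terms of $q$ and $k$. The
graphs are connected because the scalar product in the definition of $T_{k+1}$
joins the new vertex to an old one. So it suffices to bound $\|f_\cG\|$. For a set
$V$ of vertices, let $f_V$ be the tensor of the subgraph induced on $V$. We use
three facts.
\begin{itemize}
\item[(a)] If $V$ and $V'$ are disjoint, then $\|f_{V\cup V'}\|\le\|f_V\|\,\|f_{V'}\|$.
\item[(b)] If $v$ and $v'$ are adjacent, then $\|f_{\{v,v'\}}\|\le\eta^2$.
\item[(c)] If $v\notin V$ is joined to $V$ by $r\ge1$ edges, then
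$\|f_{V\cup\{v\}}\|\le\|f_V\|$. If moreover $r<p_v$, then
$\|f_{V\cup\{v\}}\|\le\eta\|f_V\|$.
\end{itemize}
Fact (a) is the Cauchy--Schwarz inequality. Fact (b) follows by summing
\eqref{e:contr}; the excluded case cannot occur, since $\cG$ is connected and
$k\ge3$. For (c), regard $f^{(p_v)}$ as an operator
$\Phi:\HH^{\otimes r}\to\R^d\otimes\HH^{\otimes(p_v-r)}$. Then
$f_{V\cup\{v\}}=(\Phi\otimes{\rm id})f_V$, and $\Phi\Phi^*$ has kernel
$(f_i\otimes_rf_j)_{q_i=q_j=p_v}$. If $r<p_v$, then
$\|\Phi\|_{op}^4\le\|\Phi\Phi^*\|^2\le\Delta$. If $r=p_v$, then $p_v!\,\Phi\Phi^*$ is
an orthogonal projection. This proves (c).

Take a maximal matching of $\cG$, with $\ell\ge1$ edges. Apply (a) and (b) to its
edges, and add the remaining vertices by (c). This gives
$\|f_\cG\|\le\eta^{2\ell}$. Every unmatched vertex is adjacent to a matched one, so
$k\le2\ell+2\ell(q-1)=2q\ell$. Parts (i) and (ii) follow.

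For (iii), let $p$ be the common order. If $\cG$ has no two disjoint edges, it is a
star. Each leaf then has degree less than $p$, and (b) and (c) give
$\|f_\cG\|\le\eta^k$. Otherwise, let $\{x,y\}$ and $\{x',y'\}$ be disjoint edges.
This already settles $k=4$. If $k=5$, we may assume that the fifth vertex $v$ is
adjacent to $\{x,y\}$. By (a) and (b), it suffices to show that
$\|f_{\{x,y,v\}}\|\le\eta^3$.

If fewer than $p$ edges join $v$ to $\{x,y\}$, this follows from (b) and (c). If
there are $p$ such edges, then $v$ is adjacent to both $x$ and $y$ and to no other
vertex. By connectedness one of $x,y$, say $x$, is adjacent to $\{x',y'\}$. We then
apply (b) to $\{y,v\}$ and add $x$ by the second part of (c).
\end{proof}

\section{Entropic fourth moment bounds on a Gaussian space}\label{s:main}

\subsection{Main results}\label{ss:main}

Theorem \ref{t:B} is a consequence of the following expansion.

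\begin{thm}[Dimension-free expansion of the entropy]\label{t:C}
Let $d\ge1$, and let $F$ be a chaotic vector in $\R^d$ of order at most $q$ with
$\Delta\le1/2$.
\begin{itemize}
\item[\rm(i)] For every integer $m\ge2$,
\[
|D(F\|Z)-\cE_{2qm}(F)|\le C_{q,m}\,\Delta^{1/4}\big(\cE_{2qm}(F)+\Delta^m\big).
\]
\item[\rm(ii)] If all the $q_i$ are equal, then
\[
|D(F\|Z)-\cE_4(F)|\le C_q\,\Delta^{1/4}\big(\cE_4(F)+\Delta^2\big),
\]
and $D(F\|Z)\le C_q\big(\|\kappa_3(F)\|^2+\Delta^2\big)$.
\end{itemize}
The constants depend only on the indicated parameters, and not on $d$.
\end{thm}

\begin{rem}[General covariances]
Let $X$ have chaotic components and covariance $\Sigma>0$, and let $Z_\Sigma$ be
centered Gaussian with the same covariance. Components of different orders are
uncorrelated, so $F=\Sigma^{-1/2}X$ is a chaotic vector. Moreover
$D(X\|Z_\Sigma)=D(F\|Z)$. Diagonalising $\Sigma$ within each order and using
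$\Delta_{ij}\ge0$, we get
\[
\Delta(F)\le\|\Sigma^{-1}\|_{op}^2\big(E\|X\|^4-E\|Z_\Sigma\|^4\big).
\]
Our results therefore cover the whole setting of \cite[Theorem 4.1]{NPS}.
\end{rem}

\begin{example}[Different orders]\label{ex:mixed}
Fix $q\ge2$ and let $t\to0$. Let $X_t$ be a unit-variance element of the $q$th
chaos, independent of $G_1$, with $\kappa_4(X_t)\le t^4$; a normalised sum of many
variables $H_q(G_i)$, $i\ge2$, will do, where $H_q$ is the Hermite polynomial. Set
\[
F=\Big(G_1,\ \sqrt{1-t^2}\,X_t+t\,H_q(G_1)/\sqrt{q!}\Big).
\]
Since $E[G_1^2H_q(G_1)^2]=(2q+1)\,q!$, we have $\Delta=4qt^2+O(t^4)$. By Lemma
\ref{l:diagram}(i), $\kappa_k(X_t)=O(t^2)$ for $k\ge3$. The joint cumulant of
$H_q(G_1)$ and $j$ copies of $G_1$ is $q!\,\1_{j=q}$. Hence
$\|\kappa_{q+1}(F)\|^2=(q+1)!\,t^2+O(t^4)$, while $\|\kappa_k(F)\|=O(t^2)$ for all
other $k\ge3$. Theorem \ref{t:B} gives
\[
D(F\|Z)\sim\frac{t^2}2\sim\frac\Delta{8q}.
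\]
So the power of $\Delta$ in \eqref{e:A} is optimal. For $q\ge4$ one has
$\cE_4(F)\le\cE_q(F)=O(\Delta^2)$. Thus \eqref{e:B} fails for different orders, and
the number of cumulants has to grow linearly in $q$.
\end{example}

\subsection{Estimates based on subharmonicity}

Fix $0<\theta\le1/2$. Choose a smooth function $b:[0,\infty)\to[0,1]$ with $b=1$ on
$[0,\theta/4]$, $b=0$ on $[\theta,\infty)$ and $|b'|\le2/\theta$. Set
\[
\psi(\lambda)=\int_\lambda^\infty\frac{b(s)}s\,ds\in[0,\infty].
\]
We have $\lambda-1-\log\lambda\le(\lambda-1)^2/\lambda$ for $\lambda>0$, and
$\psi(\lambda)\ge\log(\theta/4\lambda)$ for $\lambda\le\theta/4$. Applying the first
inequality at $\max(\lambda,\theta/4)$, we get
\begin{equation}\label{e:Lambda}
\Lambda(M)\le\frac4\theta\|M-I_d\|^2+\tr\psi(M).
\end{equation}
Let $n(c)$ be the number of eigenvalues of $M(c)$ that are smaller than $\theta$,
and set $\nu=\sup_{\|c\|=1}E\,n(c)$. The next estimate takes the place of the
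Carbery--Wright inequality used in \cite{NPS}.

\begin{prop}\label{p:small}
If $\nu<1$, then
\[
E\tr\psi(M)\le\frac{36\,q}\theta\cdot\frac{\nu+\sqrt{\nu\Delta}}{1-\nu}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: regularisation.} Replace $a_i(c)$ by
$\sqrt{1-\e}\,a_i(c)\oplus\sqrt\e\,c^{\otimes(q_i-1)}$, where the added components
lie in mutually orthogonal spaces. These are still homogeneous polynomials of
degrees $q_i-1$, and $M(c)$ becomes $(1-\e)M(c)+\e I_d$. Neither $n(c)$ nor
$\|M(c)-I_d\|$ increases. By Fatou's lemma, we may therefore assume that
$M(c)\ge\e I_d$ for all unit vectors $c$.

Then $U(c)=\tr\psi(M(c))$ is smooth, bounded and nonnegative. The matrices
$M(e^{{\rm i}\alpha}c)$ and $M(c)$ are unitarily conjugate, so $U$ is a function on
the Riemann sphere $\CC P^1$. Its spherical Laplacian is
\[
\cL U(c)=\partial_z\bar\partial_z\,U(c_z)\big|_{z=0},\qquad
c_z=\frac{c+zc'}{\sqrt{1+|z|^2}},
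\]
where $c'$ is a unit vector orthogonal to $c$.

\medskip

\emph{Step 2: a pointwise bound.} Fix a realisation of the field and a unit vector
$c$, and write $n=n(c)$. Let $\widehat M$ be the average of $M(c_z)$ over the circle
$|z|^2=1/q$. We claim that
\begin{equation}\label{e:lap}
\cL U(c)\le\frac{12q}\theta\Big(n+\sqrt n\,\|\widehat M-I_d\|\Big).
\end{equation}
The vectors $a_i(c+zc')$ lie in a fixed finite-dimensional space. Let $A(z)$ be the
matrix having them as rows; it is a polynomial in $z$. By homogeneity,
\[
M(c_z)=B(z)A(z)A(z)^*B(z),\qquad B(z)=(1+|z|^2)^{-(Q-I_d)/2}.
\]
Since $B(z)=I_d-\frac12|z|^2(Q-I_d)+O(|z|^4)$ and $\lambda\psi'(\lambda)=-b(\lambda)$,
\begin{equation}\label{e:split}
\cL U(c)=\partial\bar\partial\tr\psi(AA^*)\big|_{z=0}+\tr\big[(Q-I_d)\,b(M(c))\big].
\end{equation}
The last term is at most $qn$.

To compute the first term, use unitary changes of bases in which
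$A(0)=\big({\rm diag}(\sqrt{\lambda_i})\ \ 0\big)$, where $\lambda_1,\dots,\lambda_d$
are the eigenvalues of $M(c)$. Let $\alpha_{ij}$ be the entries of $A'=A'(0)$ in these
bases. At $z=0$, the matrix $\partial(AA^*)$ has entries $\alpha_{ij}\sqrt{\lambda_j}$,
the matrix $\bar\partial(AA^*)$ is its adjoint, and $\partial\bar\partial(AA^*)=A'A'^*$.
Write $g[x,y]=(g(x)-g(y))/(x-y)$, with $g[x,x]=g'(x)$. The Daleckii--Krein formula
for derivatives of matrix functions \cite[Section V.3]{Bhatia} gives
\[
\partial\bar\partial\tr\psi(AA^*)\big|_{z=0}
=\sum_{i\le d}\sum_j\psi'(\lambda_i)|\alpha_{ij}|^2
+\sum_{i,j\le d}\lambda_j\,\psi'[\lambda_i,\lambda_j]\,|\alpha_{ij}|^2 .
\]
The terms with $j>d$ are nonpositive. For $i,j\le d$,
\[
\psi'(\lambda_i)+\lambda_j\,\psi'[\lambda_i,\lambda_j]=-b[\lambda_i,\lambda_j]
\le\frac2\theta\big(\1_{\lambda_i<\theta}+\1_{\lambda_j<\theta}\big).
\]
Let $s_n$ denote the sum of the $n$ largest eigenvalues of a Hermitian matrix. Any
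$n$ diagonal entries have sum at most $s_n$. Applying this to $A'A'^*$ and to
$A'^*A'$, which have the same nonzero eigenvalues, we see that the first term of
\eqref{e:split} is at most $\frac4\theta s_n(A'A'^*)$.

Return to the original bases. By Parseval's identity, $q^{-1}A'A'^*$ is dominated by
the average of $A(z)A(z)^*$ over $|z|^2=1/q$. This average is
$B^{-1}\widehat MB^{-1}$, where $B$ is the value of $B(z)$ on that circle, and
$\|B^{-1}\|_{op}^2\le(1+1/q)^q\le e$. Hence
\[
s_n(A'A'^*)\le eq\,s_n(\widehat M)\le eq\big(n+\sqrt n\,\|\widehat M-I_d\|\big).
\]
Since $4e+\theta\le12$, this proves \eqref{e:lap}. By \eqref{e:Mc} and the
Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{e:lap2}
E(\cL U(c))_+\le\frac{12q}\theta\big(\nu+\sqrt{\nu\Delta}\big).
\end{equation}

\medskip

\emph{Step 3: Green's formula.} Let $\sigma$ be the uniform probability on $\CC P^1$.
In the coordinate $z=c_2/c_1=x+{\rm i}y$, we have
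$\cL U\,d\sigma=\pi^{-1}\partial\bar\partial U\,dx\,dy$. Hence $\int\cL U\,d\sigma=0$ and
\[
U(1,0)-U(0,1)=\int\log\frac{|c_2|^2}{|c_1|^2}\,\cL U(c)\,d\sigma(c).
\]
Therefore
\[
E|U(1,0)-U(0,1)|\le\int\big(-\log|c_1|^2-\log|c_2|^2\big)\,E|\cL U(c)|\,d\sigma(c).
\]
Both $\sigma$ and $c\mapsto E|\cL U(c)|$ are invariant under real rotations, so we
may average the logarithmic kernel over these rotations. By Jensen's formula,
\[
\frac1{2\pi}\int_0^{2\pi}\log|c_1\cos\alpha+c_2\sin\alpha|^2\,d\alpha
=\log\frac{\max_\pm|c_1\pm{\rm i}c_2|^2}4\ge-\log4 .
\]
The averaged kernel is thus at most $2\log4<3$. Since
$\int|\cL U|\,d\sigma=2\int(\cL U)_+d\sigma$, we obtain
\begin{equation}\label{e:green}
E|U(1,0)-U(0,1)|\le6\sup_cE(\cL U(c))_+ .
\end{equation}

\medskip

\emph{Step 4: conclusion.} The variables $U(1,0)$ and $U(0,1)$ are independent copies
of $\tr\psi(M)\ge0$. Each vanishes when the corresponding $n(c)$ is zero, which has
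probability at least $1-\nu$. So the left-hand side of \eqref{e:green} is at least
$2(1-\nu)E\tr\psi(M)$. We conclude by \eqref{e:lap2}.
\end{proof}

\subsection{Proof of Theorem \ref{t:A}}

Inequality \eqref{e:ATV} follows from Theorem \ref{t:TV} and Lemma \ref{l:fourth}.

Assume that $\Delta<1$ and take $\theta=(1-\Delta)/4$. We have
$(1-\theta)^2n(c)\le\|M(c)-I_d\|^2$ and $(1-\theta)^2\ge(1+\Delta)/2$. By
\eqref{e:Mc}, both $\nu$ and $\sqrt{\nu\Delta}$ are at most $2\Delta/(1+\Delta)<1$.
Hence $(\nu+\sqrt{\nu\Delta})/(1-\nu)\le4\Delta/(1-\Delta)$. Proposition
\ref{p:transport}, inequality \eqref{e:Lambda} and Proposition \ref{p:small} now give
\[
D(F\|Z)\le E\Lambda(M)\le\frac{16\Delta}{1-\Delta}+\frac{576\,q\,\Delta}{(1-\Delta)^2}
\le\frac{600\,q\,\Delta}{(1-\Delta)^2}.
\]
In particular $F$ has a density. \qed

\subsection{A localised integration by parts}\label{ss:ibp}

In this subsection and the next, $\Delta\le1/2$ and $K\ge4$ is a fixed integer.
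Constants may depend on $q$ and $K$, but not on $d$ or $F$. For a Hilbert-valued
functional $V$, we write $V=\cO(\e)$ if $\|V\|_{k,p}\le C_{k,p}\,\e$ for all $k,p$.
The notations $\cO(\Delta^\infty)$ and $O(\Delta^\infty)$ mean that the bound holds
with $\Delta^\ell$ for every $\ell$, with constants depending on $\ell$.

By Section \ref{ss:mall}, $D$ and $\delta$ preserve $\cO(\e)$, and
$V=\cO(\|V\|_2)$ if $V$ lies in a sum of chaoses of bounded orders. By the Leibniz
rule and H\"older's inequality, a bounded bilinear map sends $\cO(\e)\times\cO(\e')$
to $\cO(\e\e')$. In particular
\[
\tau-I_d=\cO(\Delta^{1/2}),\qquad Y:=\|\tau-I_d\|^2=\cO(\Delta).
\]
Note that $\|M-I_d\|^2\le Y$, because $M_{ii}=\tau_{ii}$ and $M_{ij}^2=\tau_{ij}\tau_{ji}$.
For $V=(V_1,\dots,V_d)$ with values in $\cK^d$, set $u\cdot V=\sum_iu_i\otimes V_i$.

\begin{lemma}\label{l:poly}
{\rm(i)} If $V=\cO(\e)$, then $u\cdot V=\cO(\e)$.

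\noindent{\rm(ii)} If $p:\R^d\to\cK$ is a polynomial of degree at most $K$, then
$p(F)=\cO(\|p\|_{L^2(\gamma)})$.
\end{lemma}

\begin{proof}
(i) For $k\ge0$, the Gram matrix $(\langle D^ku_i,D^ku_j\rangle)_{i,j}$ has a diagonal
mean with bounded entries. By \eqref{e:prod} and \eqref{e:contr}, its centered part
is $\cO(\Delta^{1/2})$. Its operator norm $\lambda_k$ is therefore bounded in every
$L^p$. Since $\|\sum_iD^ku_i\otimes D^lV_i\|^2\le\lambda_k\|D^lV\|^2$, the claim
follows from the Leibniz rule.

(ii) For a polynomial $v:\R^d\to\cK^d$, the relation $\delta u_i=F_i$ gives
\begin{equation}\label{e:div}
\delta\big(u\cdot v(F)\big)=(\delta_\gamma v)(F)-\sum_{i,j}(\tau-I_d)_{ij}\,\partial_jv_i(F).
\end{equation}
Write $p=\int p\,d\gamma+\delta_\gamma v$ with $v=\nabla N^{-1}p$. The polynomials $v$
and $\nabla v$ have smaller degree than $p$, and their $L^2(\gamma)$ norms are at
most $\|p\|_{L^2(\gamma)}$. The claim follows from (i) and \eqref{e:div}, by
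induction on the degree.
\end{proof}

Fix a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,1/16]$ and to $0$ on
$[1/8,\infty)$, and set $\chi=\chi_0(Y)$. By Markov's inequality,
$P(Y\ge1/16)=O(\Delta^\infty)$. The chain rule and H\"older's inequality then give
\begin{equation}\label{e:chi}
1-\chi=\cO(\Delta^\infty),\qquad\chi_0'(Y)=\cO(\Delta^\infty).
\end{equation}

\begin{lemma}\label{l:ibp}
Let $V=v(F)+\cO(\e)$, where $v:\R^d\to\cK^d$ is a polynomial of degree less than $K$,
and let $1\le j\le2K$. There is a functional
\[
V^*=(\delta_\gamma v)(F)+\cO\big(\e+\Delta^{1/2}\|v\|_{L^2(\gamma)}\big)
\]
such that $E\big[\chi^j\sum_lV_l\,\partial_lg(F)\big]=E[\chi^{j-1}V^*g(F)]$ for all
$g\in C_c^\infty(\R^d)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth, equal to $1$ on $(-\infty,1/8]$ and to $0$ on $[1/4,\infty)$.
The map $\Xi(B)=\zeta(\|B\|^2)\big((I_d+B)^{-1}-I_d\big)$ vanishes at $0$. Its
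Fr\'echet derivatives for the Hilbert--Schmidt norm are bounded independently of
$d$, since $\|(I_d+B)^{-1}\|_{op}\le2$ on its support. Hence
$\Theta=I_d+\Xi(\tau-I_d)$ satisfies $\Theta-I_d=\cO(\Delta^{1/2})$. Moreover
$\Theta\tau=I_d$ on $\{\chi\ne0\}$.

Set $W=u\cdot(\Theta^TV)$. Then $\chi^j\langle W,Dg(F)\rangle=\chi^j\sum_lV_l\,\partial_lg(F)$
and $\delta(\chi^jW)=\chi^{j-1}V^*$, where
\[
V^*=\chi\,\delta W-j\langle D\chi,W\rangle .
\]
The stated identity follows by duality. By Lemma \ref{l:poly},
$W=u\cdot v(F)+\cO(\e+\Delta^{1/2}\|v\|_{L^2(\gamma)})$ and
$u\cdot v(F)=\cO(\|v\|_{L^2(\gamma)})$. The estimate on $V^*$ now follows from
\eqref{e:div} and \eqref{e:chi}.
\end{proof}

\subsection{Proof of Theorem \ref{t:C}}

In case (i), set $K=2qm$ and $\e=\Delta^{(m+1)/2}$. In case (ii), set $K=4$ and
$\e=\Delta^{5/4}$. Write $\cE=\cE_K(F)$. By Lemma \ref{l:diagram},
\[
T_{K+1}=\cO(\e),\qquad\cE\le C\Delta .
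\]
We shall prove that
\begin{equation}\label{e:goal}
\big|\sqrt{D(F\|Z)}-\sqrt\cE\big|\le C\big(\Delta^{1/4}\sqrt\cE+\e\big).
\end{equation}
Multiplying by $\sqrt{D(F\|Z)}+\sqrt\cE\le C(\sqrt\cE+\e)$ then gives both expansions.
The last claim of (ii) follows since $\|\kappa_4\|\le C\Delta$, by Lemma
\ref{l:diagram}(iii). By Theorem \ref{t:A}, it suffices to prove \eqref{e:goal} when
$\Delta$ is smaller than a constant depending on $q$ and $K$.

Set $w=\chi^{2K}$ and $\beta=E[1-w]=O(\Delta^\infty)$. Let $\mu_0$ and $\mu_1$ be the
laws of $F$ under the probabilities $wP/(1-\beta)$ and $(1-w)P/\beta$. The law of $F$
is $(1-\beta)\mu_0+\beta\mu_1$; if $\beta=0$, the second term is omitted. Set also
\[
S_k=\langle-DL^{-1}T_k,Dw\rangle=2K\chi^{2K-1}\chi_0'(Y)\,\langle-DL^{-1}T_k,DY\rangle,
\qquad1\le k\le K .
\]
The last factor lies in a sum of chaoses of bounded orders and is bounded in $L^2$.
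For $k\ge2$ this follows from Lemmas \ref{l:fourth} and \ref{l:diagram}. For $k=1$
it follows from $\sum_i\langle u_i,DY\rangle^2\le\|M\|_{op}\|DY\|^2$. By \eqref{e:chi},
\begin{equation}\label{e:Sk}
S_k=\chi^{2K-1}\,\cO(\Delta^\infty).
\end{equation}

\medskip

\noindent\emph{Step 1: the exceptional part.} By \eqref{e:cov}, relation
\eqref{e:stein} holds under $(1-w)P/\beta$ with $\xi=S_1/(1-w)$. The function
$\omega=1-\chi_0^{2K}$ is nonnegative and has a bounded second derivative, so
$\omega'^2\le C\omega$. Hence
\[
\|S_1\|^2\le C(1-w)\1_{\{Y\ge1/16\}}\|M\|_{op}\|DY\|^2 .
\]
Proposition \ref{p:transport} and \eqref{e:Lambda}, with $\theta=1/2$, give
\[
\beta D(\mu_1)\le C\,E\Big[\1_{\{Y\ge1/16\}}\big(\|M\|_{op}\|DY\|^2+Y\big)\Big]+E\tr\psi(M).
\]
The first term is $O(\Delta^\infty)$. For $\theta=1/2$ we have
$n(c)\le(2\|M(c)-I_d\|)^{2\ell}$ for every $\ell\ge1$. So $\nu=O(\Delta^\infty)$, by
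\eqref{e:Mc} and hypercontractivity. Proposition \ref{p:small} yields
\begin{equation}\label{e:tiny}
E\tr\psi(M)=O(\Delta^\infty),
\end{equation}
and therefore $\beta D(\mu_1)=O(\Delta^\infty)$. Since $x\log x$ is superadditive and
convex,
\begin{equation}\label{e:mix}
(1-\beta)D(\mu_0)+\beta\log\beta+(1-\beta)\log(1-\beta)\le D(F\|Z)\le D(\mu_0)+\beta D(\mu_1).
\end{equation}
As $D(F\|Z)\le C$ by Theorem \ref{t:A}, it follows that
$|D(F\|Z)-D(\mu_0)|=O(\Delta^\infty)$.

\medskip

\noindent\emph{Step 2: the score of $\mu_0$.} Let $g\in C_c^\infty(\R^d)$. Apply
\eqref{e:cov} repeatedly, with $W$ equal to $w$ times a derivative of $g$ evaluated
at $F$. Using \eqref{e:cum}, we get
\begin{align}
E\big[w\big(F_ig(F)-\partial_ig(F)\big)\big]
&=\sum_{k=3}^K\frac{E\big[w\langle\kappa_k^{i\cdot},\nabla^{k-1}g(F)\rangle\big]}{(k-1)!}
+E\big[w\langle T_{K+1}^{i\cdot},\nabla^Kg(F)\rangle\big]\notag\\
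&\quad+\sum_{k=1}^KE\langle S_k^{i\cdot},\nabla^{k-1}g(F)\rangle .\label{e:expand}
\end{align}
Consider the sum of Hermite polynomials
\[
p=\sum_{k=3}^K\frac{\delta_\gamma^k\kappa_k}{k!},\qquad\text{for which}\qquad
\|p\|_{L^2(\gamma)}^2=2\cE,\qquad
\partial_ip=\sum_{k=3}^K\frac{\delta_\gamma^{k-1}\kappa_k^{i\cdot}}{(k-1)!}.
\]
Remove the derivatives from $g$ on the right-hand side of \eqref{e:expand}, one at a
time, by Lemma \ref{l:ibp}. The index $i$ and the indices not yet removed are
treated as part of $\cK$. For the terms containing $T_{K+1}$ and $S_k$ we take $v=0$,
using \eqref{e:Sk}. Each step consumes one factor $\chi$, and in every term at least
$K$ factors remain. Since $\chi^j-w=\chi^K\cO(\Delta^\infty)$ for $K\le j\le2K$, we
obtain a random vector $R$, not depending on $g$, such that
\begin{equation}\label{e:score}
E\big[w\big(Fg(F)-\nabla g(F)\big)\big]=E\big[g(F)\big(w\nabla p(F)+\sqrt w\,R\big)\big],
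\qquad\|R\|_2\le C\big(\Delta^{1/2}\sqrt\cE+\e\big).
\end{equation}

\medskip

\noindent\emph{Step 3: the entropy of $\mu_0$.} By Theorem \ref{t:A}, we can write
$\mu_0=h\gamma$. Let $\rho(F)$ be the conditional expectation of $R/\sqrt w$ given
$F$, under $wP/(1-\beta)$. Then $\|\rho\|_{L^2(\mu_0)}\le C\|R\|_2$, and
\eqref{e:score} says that $\nabla h=h(\nabla p+\rho)$ in the sense of distributions.
Applying the chain rule to $\sqrt{h+s}$ and letting $s\downarrow0$, we find that
$\sqrt h\in W^{1,2}(\gamma)$ and $2\nabla\sqrt h=\sqrt h\,(\nabla p+\rho)$.

By hypercontractivity and Lemma \ref{l:poly}(ii), the hypotheses of Lemma
\ref{l:score} hold with $a=C\sqrt\cE$ and $r=C(\Delta^{1/2}\sqrt\cE+\e)$. Both are at
most $1$ for small $\Delta$, and $a^{3/2}\le C\Delta^{1/4}\sqrt\cE$. Hence
\begin{equation}\label{e:final}
\big|\sqrt{D(\mu_0)}-\sqrt\cE\big|+\|h-1-p\|_{L^1(\gamma)}
\le C\big(\Delta^{1/4}\sqrt\cE+\e\big).
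\end{equation}
Together with Step 1, this proves \eqref{e:goal}. \qed

\subsection{Proof of Theorem \ref{t:B}}

By the Cauchy--Schwarz inequality, $\Delta=\sum_{i,j}\Delta_{ij}\le d\,\|\kappa_4\|$.
Thus $\Delta^2\le48d^2\cE_4\le48d^2\cE_{4q}$, and the two expansions follow from
Theorem \ref{t:C}, with $m=2$ in part (i).

The inequality $2\TV^2\le D$ is Pinsker's. For the converse, keep the notation of
the previous proof. In both cases $\e\le\Delta^{5/4}\le Cd\,\Delta^{1/4}\sqrt\cE$.
Hypercontractivity gives $\|p\|_{L^1(\gamma)}\ge c\sqrt\cE$ for some $c>0$ depending
only on $q$. By \eqref{e:final},
\[
2\TV(F,Z)\ge\|h-1\|_{L^1(\gamma)}-2\beta\ge\big(c-Cd\,\Delta^{1/4}\big)\sqrt\cE,
\]
which concludes the proof. \qed

\begin{rem}[Limits of Theorem \ref{t:A}]\label{r:limits}
(i) No entropy bound can hold for all $\Delta$ in all dimensions. The chaotic vector
$\big(G_1,\dots,G_k,(2k)^{-1/2}\sum_{i\le k}(G_i^2-1)\big)$ has no density, and
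$\Delta=8+12/k$. The largest admissible threshold thus lies between $1$ and $8$. We
have not determined it.

(ii) We do not know whether the factor $q$ can be removed from \eqref{e:A}, as it
can in total variation. It is absent at first order. Indeed, for $\theta=1/2$ one has
$\lambda-1-\log\lambda\le\frac12(\lambda-1)^2+C|\lambda-1|^3+\psi(\lambda)$. Proposition
\ref{p:transport}, hypercontractivity and \eqref{e:tiny} for small $\Delta$, and
\eqref{e:A} otherwise, then give
\[
D(F\|Z)\le\tfrac12\Delta+C_q\Delta^{3/2}\qquad\text{for }\Delta\le1/2,
\]
in every dimension.
\end{rem}

\end{document}
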